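\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}:}

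\begin{document}

\title[The second order problem on Lie algebroids]
{Singular Lagrangian systems on Lie algebroids: an exact solution of the second order problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the initial conditions through which a singular Lagrangian system on a Lie algebroid has a smooth solution. We assume neither almost regularity, nor any rank condition, nor that the constraint sets are manifolds. We prove that a point lies on a submanifold carrying a second order solution if and only if the Euler-Lagrange equations can be solved at that point to every finite order. This holds for real analytic and quasianalytic data, and for a generic smooth Lagrangian in any analytic family. Presymplectic and vakonomic systems obey the same criterion. Examples show that it fails in every non-quasianalytic Denjoy-Carleman class and that no fixed order suffices. For a general smooth Lagrangian, the consistent initial conditions need not even form a Borel set.
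\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Singular Lagrangians occur throughout mathematical physics, and the first question that they raise is which initial conditions are compatible with the equations of motion. The usual answer is a constraint algorithm. In the geometric version of Gotay, Nester and Hinds \cite{GNH}, one repeatedly discards the points at which the presymplectic equation has no solution tangent to the current constraint submanifold. For a Lagrangian system one must also ask that the solution be a second order differential equation (SODE). On tangent bundles this \emph{second order problem} was treated by Gotay and Nester \cite{GN} (see also \cite{MR}).

Iglesias, Marrero, Mart\'{\i}n de Diego and Sosa \cite{IMMS} extended the theory to Lie algebroids. Their Theorems 4.4--4.6 produce a submanifold, a Lie subalgebroid over it and a SODE section whose integral curves solve the Euler-Lagrange equations. They assume that the Lagrangian is almost regular, that every step of the algorithm gives a submanifold and a vector bundle, and that the algorithm ends with a smooth solution section. Assumptions of this kind are still standard \cite{BS}. Without them the tangency test may accept points through which no solution passes (Example \ref{ex:main}).

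Several methods dispense with constant rank by splitting the equations into regular pieces. There are algebraic methods for polynomial equations \cite{Pr,GR}, and there is the desingularization of analytic equations by Cendra, Etchechoury and Ibort \cite{CEI}, which applies to subanalytic solution curves. They do not decide whether a smooth solution passes through a given singular point, where the Taylor series of every solution may diverge. That question has been studied for scalar equations \cite{SS}. Existence for a given initial condition is listed in \cite{CEF} among the problems on implicit equations that have only partial answers.

Here we give a necessary and sufficient condition. Let $S^{(k)}$ be the set of points at which the Euler-Lagrange equations can be solved up to an error $O(t^k)$. It is described by finitely many polynomial conditions on the derivatives of the data. Our main result (Theorem \ref{th:main}) says that, for quasianalytic data,
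\[
\bigcap_{k}S^{(k)}=\{\text{initial conditions of smooth solutions}\},
\]
and that this set is the union of all the submanifolds on which the second order problem can be solved. No closure is taken and no singular point is excluded. The theorem covers every real analytic system. It also covers generic smooth systems within any analytic family, for instance a gauge system with a generic invariant smooth potential (Theorem \ref{th:generic}). For an arbitrary smooth Lagrangian, we show that the construction of \cite{IMMS} works without almost regularity wherever the Hessian has maximal rank (Theorem \ref{th:GN}). One would like an exact algorithm for all smooth Lagrangians. We prove that none with countably many Borel steps exists (Theorem \ref{th:sharp}).

The proofs rest on the following earlier work. For polynomial differential equations, Denef and Lipshitz \cite{DL} showed that solvability to every order implies formal solvability, and we follow their strategy of passing to an ultrapower and then specializing. For determined explicit singular systems, formal solutions are realized by smooth ones \cite{Ku,Mal,LS}. We bring a general system to that form by blowing up along a formal curve, a device used in \cite{RSS,LS}. This reduction (Lemma \ref{le:red}) uses neither Noetherianity nor Weierstrass division, and so it applies beyond the analytic class. The genericity argument adapts the transcendence method of Le Gal \cite{LG}. Lemma \ref{le:HN} is a form of a classical result of Hartman and Nirenberg \cite{HN}.

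The contents are as follows. Section \ref{sec:pre} fixes the notation and the class of data. In Section \ref{sec:alg} we prove an existence theorem for singular implicit equations and deduce an exact constraint algorithm for presymplectic Lie algebroids. Section \ref{sec:lag} solves the second order problem. Section \ref{sec:vak} treats vakonomic systems and gives the examples which delimit the results.

\section{Lie algebroids and quasianalytic data}\label{sec:pre}

\subsection{Lagrangian mechanics on Lie algebroids}
We use the notation of \cite{IMMS,LMM}. Let $\tau:E\to Q$ be a Lie algebroid of rank $n$ over a manifold of dimension $m$, with anchor $\rho$, fibred coordinates $(x^i,y^A)$ and structure functions $\rho^i_A$, $\C^C_{AB}$. A curve $a$ in $E$ is \emph{admissible} if $\rho(a)=\frac{d}{dt}(\tau\circ a)$. Curves are smooth and defined near $t=0$, and ``through a point'' refers to $t=0$.

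The prolongation $\T^EE=\{(b,v)\in E\times TE\mid\rho(b)=T\tau(v)\}$ is a Lie algebroid over $E$. Its anchor is $\rho^\tau(b,v)=v$ and we denote its differential by $d$. It has a local basis $\{\X_A,\V_A\}$, with dual basis $\{\X^A,\V^A\}$. A section $\xi$ along a submanifold of $E$ is a \emph{SODE} if $pr_1(\xi(e))=e$ at all its points.

For a Lagrangian $L\in C^\infty(E)$ put $p_A=\partial L/\partial y^A$, and let $W=(\partial^2L/\partial y^A\partial y^B)$ be the fibre Hessian. The Legendre transformation is $leg_L(x,y)=(x,p)$. The Cartan 2-section and the energy are
\[
\omega_L=\X^A\wedge dp_A+\tfrac12\,\C^C_{AB}\,p_C\,\X^A\wedge\X^B,\qquad E_L=p_Ay^A-L .
\]
An admissible curve in $\T^EE$ has the form $(a,\dot c)$, where $c=(x^i,y^A)$ is a curve in $E$ and $a=(x^i,a^A)$ is admissible in $E$. Since $dE_L=y^Adp_A-\rho^i_AL_{x^i}\X^A$, we have
\begin{multline}\label{eq:res}
i_{(a,\dot c)}\omega_L-dE_L=W_{AB}(a^B-y^B)\,\V^A\\
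-\Big(\dot p_A+\C^C_{AB}p_Ca^B-\rho^i_A\big(L_{x^i}+L_{x^iy^B}(a^B-y^B)\big)\Big)\X^A ,
\end{multline}
where the derivatives of $L$ are evaluated along $c$. The case $a=c$ gives the \emph{Euler-Lagrange equations}
\begin{equation}\label{eq:EL}
\dot x^i=\rho^i_Ay^A,\qquad \dot p_A+\C^C_{AB}p_Cy^B-\rho^i_AL_{x^i}=0 .
\end{equation}
Recall that $L$ is \emph{almost regular} if $leg_L$ is a submersion with connected fibres onto an embedded submanifold of $E^*$.

\subsection{Quasianalytic data}
Consider the following operations on smooth germs at the origin, in any number of variables $z_1,\dots,z_N$:
\begin{itemize}
\item[(O1)] sums, products and partial derivatives;
\item[(O2)] composition $f\circ g$, where the components of $g$ vanish at the origin;
\item[(O3)] division, $f\mapsto(f-f_{|z_1=0})/z_1$;
\item[(O4)] implicit functions: if $f(0)=0$ and $\pd{f}{z_N}(0)\neq0$, one passes to the germ $\phi$ with $\phi(0)=0$ and $f(z',\phi(z'))=0$.
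\end{itemize}
A germ is \emph{flat} if its Taylor series is zero.

\begin{definition}
A finite set of smooth germs is \emph{quasianalytic} if no nonzero flat germ can be obtained from its elements and the real polynomials by finitely many operations {\rm(O1)--(O4)}. The system $(E,L)$ is \emph{quasianalytic at} $e\in E$ if, in some fibred coordinates, the germs at $e$ of $\rho^i_A$, $\C^C_{AB}$ and $L$, translated to the origin, form a quasianalytic set.
\end{definition}

Real analytic data are quasianalytic. More generally, let $(M_j)$ be an increasing, logarithmically convex sequence with $\sup_j(M_{j+1}/M_j)^{1/j}<\infty$. The \emph{Denjoy-Carleman class} $C^M$ is defined by local estimates $|\partial^\beta f|\le c^{|\beta|+1}|\beta|!\,M_{|\beta|}$, and it is closed under (O1)--(O4). If $\sum_jM_j/((j+1)M_{j+1})=\infty$, it has no nonzero flat germ and is called quasianalytic. Otherwise it contains a nonzero flat germ of one variable (see \cite{BM} for these facts).

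The four operations make sense for formal power series over any field $K$ of characteristic zero, and they commute with Taylor expansion. A \emph{stable family} over $K$ is a collection $\cR$ of formal series which contains the polynomials over $K$ and is closed under (O1)--(O4). If $f\in\cR$ and $f(0)\ne0$, then $1/f\in\cR$, as one sees by applying (O4) to $(f(0)^{-1}+z_{N+1})f-1$.

\section{An exact constraint algorithm for presymplectic Lie algebroids}\label{sec:alg}

\subsection{Singular implicit differential equations}
Consider a system
\begin{equation}\label{eq:sys}
\cE(z):=\sA(t,z)\,\dot z-\sbb(t,z)=0,\qquad z(0)=0\in\R^N,
\end{equation}
with any number of equations and no condition on the rank of $\sA$. A \emph{solution of order $k$} is a curve with $z(0)=0$ and $\cE(z)=O(t^k)$. A \emph{formal solution} is an element $\hat z\in t\R[[t]]^N$ which solves the system obtained by replacing $\sA$ and $\sbb$ with their Taylor series. We use the same terms over other fields.

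\begin{theorem}\label{th:ide}
Let the entries of $\sA$ and $\sbb$ be smooth germs.
\begin{itemize}
\item[(i)] If \eqref{eq:sys} has a solution of order $k$ for every $k$, then it has a formal solution. If all these solutions have the same $r$-jet, the formal solution may be chosen with that $r$-jet.
\item[(ii)] If the entries form a quasianalytic set, every formal solution is the Taylor series of a smooth solution.
\end{itemize}
\end{theorem}

We will use the following known result.

\begin{theorem}[Malgrange {\cite[\S7]{Mal}}]\label{th:mal}
Let $G:(\R\times\R^s,0)\to\R^s$ be a smooth germ and let $q\geq1$. Every formal solution $\hat w\in t\R[[t]]^s$ of $t^q\dot w=G(t,w)$ is the Taylor series of a smooth solution.
\end{theorem}

This also follows from \cite[Theorem 2]{LS}, applied to the vector field $t^q\partial_t+G\,\partial_w$ and to both half-branches of $(t,\hat w)$. Indeed, the equation transfers the asymptotic expansion of a trajectory to all its derivatives.

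Fix a stable family $\cR$. A \emph{substitution} is a map $z=\psi(t,v)$ with components in $\cR$ and $\psi(0,0)=0$. A \emph{lift} of $\hat z$ is a tuple $\hat v$ of series without constant term such that $\psi(t,\hat v)=\hat z$. The pulled back system $\cE(\psi(t,v))$ is again of the form \eqref{eq:sys}, with entries in $\cR$.

\begin{lemma}\label{le:red}
Let $\cR$ be a stable family over $K$, let the entries of $\sA$ and $\sbb$ belong to $\cR$, and let $\hat z\in tK[[t]]^N$ be a formal solution. Then there are a substitution $z=\psi(t,v)$ with $v=(w,u)$, a lift $\hat v=(\hat w,\hat u)$, integers $d\ge0$ and $q\geq1$, and a system
\[
\cN(v)=t^q\dot w-G(t,w,u,\dot u),\qquad G\text{ affine in }\dot u,
\]
such that $\cN(\hat v)=0$ and, identically in $(t,v,\dot v)$,
\begin{equation}\label{eq:id}
t^d\,\cE(\psi(t,v))=\mathsf C(t,v)\,\cN(v).
\end{equation}
The coefficients of $G$ and the entries of the matrix $\mathsf C$ belong to $\cR$. Either of the tuples $w$, $u$ may be empty.
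\end{lemma}

\begin{proof}
Among the substitutions to which $\hat z$ lifts, choose one with the least number $N'$ of variables $v$, and let $\hat v$ be a lift. For $k\ge1$, the \emph{blow-up of order $k$} is the substitution $v=\gamma(t)+t^kv_1$, where $\gamma$ is the Taylor polynomial of $\hat v$ of degree $k$. The series $\hat v$ lifts to $\hat v_1=t^{-k}(\hat v-\gamma)$. Taylor's formula at $\hat v$ gives, for every series $f$,
\begin{equation}\label{eq:tay}
f(t,\gamma+t^kv_1)\equiv f(t,\hat v)+t^k\,\partial_vf(t,\hat v)\,(v_1-\hat v_1)\pmod{t^{2k}} .
\end{equation}

\step{First step} \emph{If $f(t,v)\in\cR$ and $f(t,\hat v)=0$, then $f=0$.}

This is trivial if $N'=0$. Otherwise, suppose that $f\ne0$. The map $f\mapsto f(t,\hat v+v)$ is an automorphism of $K[[t,v]]$, so some derivative $\partial_v^\beta f$ does not vanish along $\hat v$. After replacing $f$ with one of its derivatives, we may assume that $f(t,\hat v)=0$ and $\partial_vf(t,\hat v)\ne0$. Let $d_0$ be the least order in $t$ of a component of $\partial_vf(t,\hat v)$, attained, say, by the last one.

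Blow up to order $k=d_0+1$. By \eqref{eq:tay}, $f(t,\gamma+t^kv_1)=t^{k+d_0}f_1(t,v_1)$, and $f_1\in\cR$ by (O3). Moreover, $f_1(t,\hat v_1)=0$, and the derivative of $f_1$ in the last variable is nonzero at the origin. By (O4) and the uniqueness of formal implicit functions, the last component of $\hat v_1$ is a series of $\cR$ evaluated at $t$ and the other components. So $\hat z$ lifts to a substitution with $N'-1$ variables, which is a contradiction.

\step{Second step} Write the pulled back system as $\cE'=\sA'\dot v-\sbb'$. By the first step, a minor of $(\sA'|\sbb')$ is zero if and only if it vanishes along $\hat v$. Along $\hat v$, the column $\sbb'$ is a combination of the columns of $\sA'$. Hence $\sA'$ and $(\sA'|\sbb')$ have the same rank $s$ over the fraction field of $K[[t,v]]$.

Choose an $s\times s$ submatrix $\sA_0$ of $\sA'$ with determinant $\delta\ne0$ (put $\delta=1$ if $s=0$). Let $w$ be the variables corresponding to its columns, and let $u$ be the others. Denote by $\cE_0$ the $s$ equations corresponding to its rows, and by $\sA_w$ the $w$-columns of $\sA'$. Every row of $(\sA'|\sbb')$ is a combination of the chosen rows. Looking at the $w$-columns, we see that the matrix of these combinations is $\sA_w\sA_0^{-1}$. Thus
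\[
\delta\,\cE'=\sA_w\adj(\sA_0)\,\cE_0,\qquad
\adj(\sA_0)\,\cE_0=\delta\,\dot w-(\text{an expression affine in }\dot u).
\]
By the first step, $d=\ord\delta(t,\hat v)$ is finite. Blow up to order $d+1$. By \eqref{eq:tay}, $\delta$ becomes $t^d\varepsilon$, where $\varepsilon\in\cR$ and $\varepsilon(0)\neq0$. In the new variables put $\cN=\varepsilon^{-1}\adj(\sA_0)\cE_0$. This system has the required form with $q=2d+1$, it vanishes on the lift, and $t^d\cE'=\sA_w\cN$.
\end{proof}

\begin{lemma}\label{le:lin}
Let $K$ have characteristic zero, and let $D=t^q\frac{d}{dt}-\sB(t)$, where $\sB$ is an $s\times s$ matrix over $K[[t]]$. There are integers $j_0,\ell\geq0$ such that $D$ is injective on $t^{j_0}K[[t]]^s$ and
\[
t^{j+\ell}K[[t]]^s\subset D\big(t^jK[[t]]^s\big)\qquad\text{for all }j\ge j_0 .
\]
\end{lemma}

\begin{proof}
Put $\theta=t\frac{d}{dt}$. By the cyclic vector lemma \cite[\S2.1]{PS}, there are $T_1,T_2\in GL_s(K((t)))$ and $a_i\in K((t))$ with
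\[
T_1DT_2h=\Big(\theta h_1-h_2,\ \dots,\ \theta h_{s-1}-h_s,\ \theta h_s+\sum_ia_ih_i\Big).
\]
Eliminating $h_2,\dots,h_s$, we reduce the equation $T_1DT_2h=g$ to a scalar equation for $h_1$, with operator $D_0=\theta^s+\sum_ia_i\theta^{i-1}$. Let $\mu$ be the least order of a coefficient of $D_0$. Then $D_0t^j=\chi(j)t^{j+\mu}+O(t^{j+\mu+1})$ for a nonzero polynomial $\chi$. Hence $D_0:t^jK[[t]]\to t^{j+\mu}K[[t]]$ is bijective as soon as $j$ exceeds all the integer roots of $\chi$. The matrices $T_1^{\pm1}$, $T_2^{\pm1}$ and the elimination lower orders by a bounded amount, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ide}]
We begin with (ii). Consider all the germs obtained from the entries and the real polynomials by (O1)--(O4). Their Taylor series form a stable family $\cR$ over $\R$, and each element of $\cR$ comes from exactly one of these germs. Apply Lemma \ref{le:red} to a formal solution $\hat z$. The identity \eqref{eq:id} amounts to finitely many identities in $\cR$, so it holds for the corresponding germs.

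By Borel's lemma there is a smooth curve $u(t)$ with Taylor series $\hat u$. The smooth system $t^q\dot w=G(t,w,u(t),\dot u(t))$ has the formal solution $\hat w$. Theorem \ref{th:mal} gives a smooth solution $w(t)$ with this Taylor series. The curve $z=\psi(t,w,u)$ has Taylor series $\hat z$. By \eqref{eq:id}, it solves \eqref{eq:sys} for $t\ne0$, and hence also at $t=0$.

We now prove (i), replacing $\sA$ and $\sbb$ by their Taylor series.

\step{First step} \emph{There is a formal solution over an ultrapower of $\R$.}

Let $z_k$ be a solution of order $k$. Let $K=\R^\N/\mathcal U$, where $\mathcal U$ is a nonprincipal ultrafilter. Define $\hat z\in tK[[t]]^N$ by taking as its $i$-th coefficient the class of the sequence of $i$-th Taylor coefficients of the $z_k$. Since $z(0)=0$, each coefficient of $\cE(z)$ is a real polynomial in finitely many coefficients of $z$, and it vanishes on $z_k$ for large $k$. Therefore $\cE(\hat z)=0$. If the $z_k$ share an $r$-jet, then $\hat z$ has that real $r$-jet.

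\step{Second step} \emph{There is a formal solution with the same $r$-jet as $\hat z$ over a subfield $K_0\subset K$ which is finitely generated over $\R$.}

The series whose coefficients lie in some finitely generated extension of $\R$ inside $K$ form a stable family over $K$. Apply Lemma \ref{le:red} to this family. Put $\sB=\partial_wG(t,\hat w,\hat u,\dot{\hat u})$, and let $D$, $j_0$, $\ell$ be as in Lemma \ref{le:lin} over an algebraic closure $\bar K$ of $K$. Fix $j>\max(j_0,\ell,r)$, and let $u$ be the Taylor polynomial of $\hat u$ of degree $j+\ell$. For $h\in t^j\bar K[[t]]^s$, the equation $\cN(\hat w+h,u)=0$ reads
\[
Dh=\Gamma(h):=G(t,\hat w+h,u,\dot u)-G(t,\hat w,\hat u,\dot{\hat u})-\sB h .
\]
We have $\ord\Gamma(0)\ge j+\ell$. Since $\partial_wG(t,\hat w+h,u,\dot u)\equiv\sB$ modulo $t^j$, we also have
\[
\ord\big(\Gamma(h)-\Gamma(h')\big)\ge j+\ord(h-h').
\]
By Lemma \ref{le:lin}, $D^{-1}\Gamma$ maps $t^j\bar K[[t]]^s$ into itself and raises the order of differences by at least $j-\ell\geq 1$. So it has a unique fixed point. In other words, exactly one $w\in\bar K[[t]]^s$ satisfies $\cN(w,u)=0$ and $w\equiv\hat w$ modulo $t^j$.

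Let $K_0$ be generated over $\R$ by the coefficients of $\psi$, $G$ and $u$, and by those of $\hat w$ of order less than $j$. It is finitely generated. By uniqueness, every automorphism of $\bar K$ over $K_0$ fixes $w$. In characteristic zero the fixed field of these automorphisms is $K_0$, so $w\in K_0[[t]]^s$. By \eqref{eq:id}, $z=\psi(t,w,u)$ is a formal solution over $K_0$, and $z\equiv\hat z$ modulo $t^j$.

\step{Third step} \emph{Specialization to $\R$.}

Write $K_0=\R(\xi)(\eta)$, where $\xi$ is a transcendence basis and $\eta$ is a primitive element. Then $\R[\xi,\eta]=\R[X,Y]/(f)$ for an irreducible polynomial $f$, and $f_Y(\xi,\eta)\ne0$. Represent $\xi$ and $\eta$ by real sequences. For $\mathcal U$-almost every index we get a real point at which $f=0$ and $f_Y\ne0$. By the implicit function theorem, the equation $f(X,Y)=0$ has a real root $Y$ for every $X$ in some open ball.

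The countably many coefficients of $z$ have the form $g_i(\xi,\eta)/h_i(\xi)$, with $g_i$, $h_i$ real polynomials and $h_i\ne0$. Choose $X$ in the ball outside the null set $\bigcup_i\{h_i=0\}$, and choose a real root $Y$. Evaluation at $(X,Y)$ is a homomorphism of $\R$-algebras from $\R[\xi,\eta,h_1(\xi)^{-1},h_2(\xi)^{-1},\dots]$ to $\R$. It sends $z$ to a real formal solution, and it does not change the coefficients which were already real.
\end{proof}

\subsection{The algorithm}
Let $\Omega\in\Gamma(\wedge^2E^*)$ and $\alpha\in\Gamma(E^*)$ be closed. We do not assume that $\ker\Omega$ has constant rank. A \emph{solution} is an admissible curve $a$ with $i_a\Omega=\alpha$. Define
\[
Q^{(k)}=\{\tau(a(0))\mid a\text{ is admissible and }i_a\Omega-\alpha=O(t^k)\},\qquad
Q^{(\infty)}=\bigcap_kQ^{(k)} .
\]
These sets decrease, and $Q^{(1)}$ is the first constraint set $Q_1$ of \cite{IMMS}.

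Write $a^A=\dot\zeta^A$ with $\zeta(0)=0$. After translating $x$, the problem becomes a system \eqref{eq:sys} in $z=(x,\zeta)$:
\begin{equation}\label{eq:presys}
\dot x^i-\rho^i_A(x)\dot\zeta^A=0,\qquad\Omega_{AB}(x)\dot\zeta^A-\alpha_B(x)=0 .
\end{equation}
A point lies in $Q^{(k)}$ exactly when \eqref{eq:presys} has a solution of order $k$ there. Indeed, such a solution becomes admissible if we replace $x(t)$ with the exact solution of the first equation, which differs from it by $O(t^{k+1})$.

Thus membership in $Q^{(k)}$ is the solvability of finitely many polynomial equations for finitely many Taylor coefficients. By the Tarski-Seidenberg theorem, it is a finite Boolean combination of polynomial inequalities in the derivatives of $\rho^i_A$, $\Omega_{AB}$ and $\alpha_A$ of order less than $k$. In this sense the sequence $Q^{(k)}$ is a constraint algorithm, and all its steps are always defined.

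\begin{theorem}\label{th:pre}
Suppose that the germs of $\rho^i_A$, $\Omega_{AB}$ and $\alpha_A$ at $x\in Q$ form a quasianalytic set. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $x\in Q^{(\infty)}$;
\item[(b)] there is a solution $a$ with $\tau(a(0))=x$;
\item[(c)] there are a submanifold $N\ni x$, a Lie subalgebroid $\mathcal A\to N$ of $E$ and a section $X\in\Gamma(\mathcal A)$ with $(i_X\Omega)_{|N}=\alpha_{|N}$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{th:ide}, applied to \eqref{eq:presys}, shows that (a) implies (b). The converse is trivial. If (c) holds, composing $X$ with an integral curve of $\rho(X)$ gives (b).

Assume (b). If $\rho(a(0))\ne0$, then $\tau\circ a$ embeds a small interval $I$ as a submanifold $N$. Since $a$ is admissible, the map $\partial_t\mapsto a(t)$ is an injective Lie algebroid morphism $TI\to E$. Let $\mathcal A$ be its image and put $X(\tau(a(t)))=a(t)$. If $\rho(a(0))=0$, take $N=\{x\}$, $\mathcal A=\R\,a(0)$ and $X(x)=a(0)$.
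\end{proof}

\begin{remark}
Suppose that the algorithm of \cite{IMMS} ends on a submanifold $Q_f$ carrying a solution section. Then every solution lies over $Q_f$, and every point of $Q_f$ satisfies (c). For quasianalytic data it follows that $Q^{(\infty)}=Q_f$.
\end{remark}

\section{Singular Lagrangian systems on Lie algebroids}\label{sec:lag}

Let $L\in C^\infty(E)$. An admissible curve $c$ in $E$ is a \emph{solution of order $k$} if $i_{(c,\dot c)}\omega_L-dE_L=O(t^k)$. Let $S^{(k)}$ be the set of points through which such a curve passes, and put $S^{(\infty)}=\bigcap_kS^{(k)}$. As in Section \ref{sec:alg}, $S^{(k)}$ is locally defined by finitely many polynomial conditions on $y$ and on the derivatives of the data. We denote by $P^{(k)},P^{(\infty)}\subset E$ the sets given by the algorithm for the presymplectic system $(\T^EE,\omega_L,dE_L)$, in which no SODE condition is imposed.

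Let $E^\circ$ be the open set on which the rank of $W$ attains its maximum. It is dense if $Q$ is connected and $L$ is analytic. For $e\in E^\circ$ consider the affine subspace
\[
F(e)=e+\ker W(e)\subset E_{\tau(e)} .
\]

\begin{lemma}\label{le:HN}
Let $e\in E^\circ$ and $e'\in F(e)$. Then $e'\in E^\circ$, $leg_L(e')=leg_L(e)$ and $F(e')=F(e)$. In coordinates, for $\nu\in\ker W(x,y)$ and $(x,y)\in E^\circ$,
\begin{equation}\label{eq:Lx}
L_{x^i}(x,y+\nu)=L_{x^i}(x,y)+L_{x^iy^B}(x,y)\,\nu^B .
\end{equation}
\end{lemma}

\begin{proof}
We first work in the fibre of $e$. Choose linear coordinates $y=(y',y'')$ with $\ker W(e)=\{y'=0\}$, and split $p=(p',p'')$ accordingly. Let $U\ni e$ be the open subset of the fibre on which $W'=\partial p'/\partial y'$ is invertible. The size of $W'$ is the maximal rank, so $U\subset E^\circ$.

Near each point of $U$ we can use $(p',y'')$ as coordinates, and $p''=g(p')$ by the rank condition. The function $h=\langle p,y\rangle-L$ satisfies $dh=\langle y,dp\rangle$. Hence it depends only on $p'$, and
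\[
y'=\nabla h(p')-Dg(p')^Ty'' .
\]
This shows two things. In $U$, the level sets of $p$ are locally affine subspaces, with direction $\ker W$. Along each of them, $(W')^{-1}=\partial y'/\partial p'$ is locally an affine function.

Let $\nu\in\ker W(e)$, and let $I$ be the component of $0$ in $\{\sigma\in\R\mid e+\sigma\nu\in U\}$. The set of $\sigma\in I$ with $W(e+\sigma\nu)\nu=0$ is closed in $I$. By the first fact it is also open, so it equals $I$. By the second fact there are constant matrices $\sB_0$, $\sB_1$ with
\[
W'(e+\sigma\nu)(\sB_0+\sigma\sB_1)=\mathrm{Id}\qquad\text{for }\sigma\in I .
\]
This identity would persist at a finite endpoint of $I$, which would then belong to $I$. Hence $I=\R$. So $F(e)\subset E^\circ$ and $p$ is constant on $F(e)$. It follows that $\ker W(e)\subset\ker W(e')$, and equality holds because the ranks agree.

Finally, $\ker W$ is a vector bundle over $E^\circ$. With $y$ fixed, extend $\nu$ to a smooth map $\nu(x)\in\ker W(x,y)$. Since $p$ is constant on each $F(e)$,
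\[
L(x,y+\nu(x))=L(x,y)+p_B(x,y)\nu^B(x).
\]
Differentiate with respect to $x^i$. The terms containing $\partial\nu/\partial x^i$ cancel, and \eqref{eq:Lx} remains.
\end{proof}

The next three theorems are our solution of the second order problem.

\begin{theorem}\label{th:main}
Suppose that $(E,L)$ is quasianalytic at $e\in E$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $e\in S^{(\infty)}$;
\item[(b)] a smooth solution of the Euler-Lagrange equations passes through $e$;
\item[(c)] there are a submanifold $N\ni e$ of $E$, a Lie subalgebroid $\mathcal A\to N$ of $\T^EE$ and a SODE $\xi\in\Gamma(\mathcal A)$ with $(i_\xi\omega_L)_{|N}=(dE_L)_{|N}$.
\end{itemize}
Moreover, every formal solution at $e$ is the Taylor series of a smooth solution. An $r$-jet at $e$ is the jet of a smooth solution if and only if, for every $k$, it is the jet of a solution of order $k$.
\end{theorem}

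\begin{theorem}\label{th:generic}
Let $E$ be a real analytic Lie algebroid, and let $\pi:E\to\R^{d_1}$ and $\Lambda:E\times\R^{d_2}\to\R$ be analytic. For $V\in C^\infty(\R^{d_1},\R^{d_2})$ put
\[
L_V(e)=\Lambda\big(e,V(\pi(e))\big).
\]
For a residual set of maps $V$ in the Fr\'echet space $C^\infty(\R^{d_1},\R^{d_2})$, the system $(E,L_V)$ is quasianalytic at every point. Hence Theorem \ref{th:main} applies to it at every point.
\end{theorem}

\begin{theorem}\label{th:GN}
Let $L$ be any smooth Lagrangian on any smooth Lie algebroid.
\begin{itemize}
\item[(i)] An admissible curve $(a,\dot c)$, with $c$ in $E^\circ$, solves $i_{(a,\dot c)}\omega_L=dE_L$ if and only if $a(t)\in F(c(t))$ for all $t$ and $a$ solves the Euler-Lagrange equations.
\item[(ii)] Let $N\subset E^\circ$ be a submanifold which is a union of subspaces $F(e)$. Let $X$ be a section of $\T^EE$ along $N$ such that $i_X\omega_L=dE_L$, $\rho^\tau(X)$ is tangent to $N$, and $R=pr_1\circ X$ is constant on each $F(e)$. Then $S^X=R(N)$ is a submanifold which meets each $F(e)\subset N$ exactly once, and
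\[
\xi^X(e)=\big(e,\,TR(\rho^\tau X(e))\big),\qquad e\in S^X,
\]
is a SODE, tangent to $S^X$, with $i_{\xi^X}\omega_L=dE_L$.
\item[(iii)] If $(E,L)$ is quasianalytic at every point, then
\[
P^{(\infty)}\cap E^\circ=\bigcup_{e\in S^{(\infty)}\cap E^\circ}F(e).
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
We have $\dot p_A=L_{x^iy^A}\dot x^i+W_{AB}\dot y^B$. So \eqref{eq:EL} is a system \eqref{eq:sys} in $z=(x,y)-e$, and its entries form a quasianalytic set. By \eqref{eq:res}, a solution of order $k$ through $e$ is a solution of order $k$ of this system. Theorem \ref{th:ide} gives the equivalence of (a) and (b), and also the last two assertions.

If (c) holds, the integral curves of $\rho^\tau(\xi)$ solve \eqref{eq:EL}, which gives (b). Conversely, let $c$ be a solution through $e$. Apply the construction in the proof of Theorem \ref{th:pre} to the admissible curve $(c,\dot c)$ of $\T^EE$. The resulting section satisfies $pr_1(\xi(c(t)))=c(t)$ on its domain, so it is a SODE.
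\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
Since $E$ is covered by countably many analytic fibred charts, it is enough to treat one chart $U$. Put $N=m+n+d_2$. For $z=(e,v)\in U\times\R^{d_2}$, let $K_z$ be the field generated over $\mathbb Q$ by the values at $z$ of $\rho^i_A$, $\C^C_{AB}$, $\pi$, $\Lambda$ and all their partial derivatives. Let $\Delta_j(z)$ be the number of Taylor coefficients of $V$ at $\pi(e)$ of order at most $j$, minus their transcendence degree over $K_z$.

\step{First step} \emph{For a residual set of $V$, one has $\Delta_j(z)\le N$ for all $j$ and $z$.}

Suppose that $\Delta_j(z)>N$. Choose a transcendence basis among these Taylor coefficients, take the minimal polynomials of $N+1$ of the others, and clear denominators. This gives polynomials $g=(g_0,\dots,g_N)$ in the $j$-jet variables $J$, whose coefficients are integer polynomials in the derivatives of the analytic data. The pair formed by $z$ and the $j$-jet of $V$ at $\pi(e)$ lies in
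\[
Z_g=\{(z,J)\mid g(z,J)=0,\ \operatorname{rank}\partial_Jg(z,J)=N+1\}.
\]
There are only countably many such $g$, and each $Z_g$ is a submanifold of codimension $N+1$.

Fix $V$ and let $\Pi$ range over the polynomial maps of degree at most $j$. The map which sends $(z,\Pi)$ to the pair formed by $z$ and the $j$-jet of $V+\Pi$ at $\pi(e)$ is a diffeomorphism. Since $z$ has only $N$ components, the preimage of $Z_g$ has dimension smaller than that of the space of the $\Pi$. Hence $V+\Pi$ avoids $Z_g$ for almost every $\Pi$. Therefore the maps $V$ which avoid a given compact subset of $Z_g$ form an open dense set. Each $Z_g$ is a countable union of compact sets, and the claim follows.

\step{Second step} \emph{Such a $V$ gives a quasianalytic system at every $e\in U$.}

Put $z=(e,V(\pi(e)))$. Let $f$ be a flat germ obtained from the structure functions and $L_V$ by (O1)--(O4). Then $f=T(V)$, where $T$ is a finite sequence of operations applied to the translated germs of $V$ and of the analytic data, and to finitely many real polynomials.

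Adjoin the coefficients of these polynomials to $K_z$. The numbers $\Delta_j$, computed over this larger field, are still bounded. They are nondecreasing in $j$, so they are eventually constant. Thus, for large $j$, the Taylor coefficients of $V$ of order greater than $j$ are algebraically independent over the field $K'$ obtained by also adjoining those of order at most $j$.

Each Taylor coefficient of a germ occurring in $T$ is a polynomial with rational coefficients in finitely many Taylor coefficients of the inputs and in the inverses of the numbers $\pd{f}{z_N}(0)$ from the preceding steps (O4). Take $j$ so large that these numbers, and the values at the origin which must vanish in (O2) and (O4), involve only the $j$-jet of $V$. Then $T$ can be applied to any $V'$ with the same $j$-jet as $V$. The Taylor coefficients of $T(V')$ are fixed polynomials over $K'$ in the higher coefficients of $V'$. They vanish for $V'=V$, so by algebraic independence they are the zero polynomial. Hence every such $T(V')$ is flat.

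Choose polynomial maps $V_i$ with the same $j$-jet as $V$ which converge to $V$ in $C^\infty$ on a ball about $\pi(e)$. To obtain them, approximate $V$ and subtract the Taylor polynomial of the error. We claim that, on some fixed ball, the functions $T(V_i)$ are analytic for large $i$ and converge to $T(V)$ in $C^\infty$. This property passes through each operation after shrinking the ball. That is clear for (O1) and (O2). For (O3) it follows from the formula $\int_0^1\partial_1f(\sigma z_1,z_2,\dots)\,d\sigma$. For (O4) it follows from the implicit function theorem, whose neighbourhoods are uniform under $C^1$ convergence.

Each $T(V_i)$ is analytic on that ball and flat at its centre, so it vanishes there identically. Therefore $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:GN}]
(i) The $\V^A$-components of \eqref{eq:res} vanish exactly when $a(t)\in F(c(t))$. In that case Lemma \ref{le:HN} shows that $p_A$ takes the same values along $a$ and along $c$. By \eqref{eq:Lx}, the $\X^A$-components of \eqref{eq:res} are then, up to sign, the Euler-Lagrange expressions of $a$.

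(ii) By (i), $R(e)\in F(e)\subset N$. Since $R$ is constant on $F(e)$, we get $R\circ R=R$. The image of a smooth idempotent map is a submanifold \cite[1.13]{KMS}, and here it meets $F(e)$ only at $R(e)$. Let $c$ be the integral curve of $\rho^\tau(X)$ through a point $e\in S^X$. By (i), $a=R\circ c$ solves the Euler-Lagrange equations. This curve lies in $S^X$, and $(a(0),\dot a(0))=\xi^X(e)$. The assertions about $\xi^X$ follow.

(iii) By Theorems \ref{th:pre} and \ref{th:main}, $P^{(\infty)}$ and $S^{(\infty)}$ are the sets of initial points of the two kinds of solutions. So (i) gives the inclusion from left to right. Conversely, let $a$ solve \eqref{eq:EL} with $a(0)\in E^\circ$. Since $\ker W$ is a vector bundle over $E^\circ$, any point of $F(a(0))$ is the initial point of a smooth curve $c(t)\in F(a(t))$. Now apply (i) again.
\end{proof}

\begin{remark}
If $L$ is almost regular, then $E^\circ=E$. Each $F(e)$ is open and closed in the connected fibre of $leg_L$, so it equals that fibre. Taking for $N$ the final constraint submanifold and for $X$ a projectable solution, Theorem \ref{th:GN}(ii) recovers the submanifold and the SODE of \cite[Theorems 4.4--4.6]{IMMS}.
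\end{remark}

\begin{remark}
A typical family in Theorem \ref{th:generic} is $L_0-V\circ\pi$, where $L_0$ is an analytic gauge Lagrangian and the components of $\pi$ are gauge invariant functions on $Q$. All its members have the same Hessian and the same gauge symmetry.

The theorem may also be applied to the Lie algebroid $E\times\R^l\to Q\times\R^l$, with $\pi$ replaced by $\pi\times\mathrm{id}$. This shows that \emph{every} member of a generic $l$-parameter family of maps $V$ satisfies the criterion. In this sense the exceptions have infinite codimension.
\end{remark}

\begin{example}\label{ex:main}
On $T\R^2$ let $L=\frac12\dot s^2+\frac12s^2\dot q^2+sq$. The Euler-Lagrange equations are
\[
\ddot s=s\dot q^2+q,\qquad s\,(s\ddot q+2\dot s\dot q-1)=0 .
\]
They can be solved for the accelerations at every point, so the tangency test discards nothing.

Consider a point with $s=0$. A formal solution with $s\equiv0$ has $q\equiv0$. Any other formal solution satisfies $s\ddot q+2\dot s\dot q=1$, which forces $2\dot s\dot q=1$ at the point. Conversely, suppose that this condition holds. For $j\ge1$, the $j$-th Taylor coefficient of $\dot q$ enters the $j$-th coefficient of $s\ddot q+2\dot s\dot q$ with the nonzero factor $(j+2)\dot s(0)$. The other terms are determined by lower coefficients and by the first equation, so a formal solution exists. By Theorem \ref{th:main}, the initial conditions of smooth solutions are exactly
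\[
\{s\neq0\}\ \cup\ \{s=0,\ 2\dot s\dot q=1\}\ \cup\ \{s=q=\dot s=\dot q=0\}.
\]
\end{example}

\section{Vakonomic mechanics and examples}\label{sec:vak}

\subsection{Vakonomic systems}
Let $M\subset E$ be a constraint submanifold fibred over $Q$, locally given by $y^\alpha=\Psi^\alpha(x^i,y^a)$, and let $\tilde L=L_{|M}$. In \cite[\S5.1]{IMMS} the vakonomic equations are defined by a presymplectic system on $\T^EW_0$, where $W_0=E^*\times_QM$. Its presymplectic section is the pullback of the canonical symplectic section of $\T^EE^*$, and its Hamiltonian is $p_ay^a+p_\alpha\Psi^\alpha-\tilde L$. Theorem 5.6 of \cite{IMMS} gives solutions when the matrix
\[
\Big(\frac{\partial^2\tilde L}{\partial y^a\partial y^b}-p_\alpha\frac{\partial^2\Psi^\alpha}{\partial y^a\partial y^b}\Big)
\]
is invertible. The coefficients of the presymplectic system arise from the data by (O1) and (O2). So Theorem \ref{th:pre} gives the following result, with no condition on this matrix.

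\begin{corollary}
Suppose that the germs of $\rho^i_A$, $\C^C_{AB}$, $\Psi^\alpha$ and $\tilde L$ at $w\in W_0$ form a quasianalytic set. Then a smooth solution of the vakonomic equations passes through $w$ if and only if $w\in W_0^{(k)}$ for every $k$.
\end{corollary}

Taking $\tilde L=0$ and $p\ne0$, we obtain an exact description of the initial data of smooth abnormal extremals.

\subsection{Optimality of the results}
We show that Theorem \ref{th:main} cannot be strengthened in the most natural directions, even for almost regular Lagrangians on a tangent bundle. Recall that a \emph{Suslin set} is a continuous image of a Polish space. Some Suslin subsets of $[0,1]$ are not Borel, and each of them is the projection of a $G_\delta$ subset of $[0,1]^2$ \cite[\S14]{Ke}.

\begin{theorem}\label{th:sharp}
In each of the following assertions, $L$ can be taken almost regular on some $T\R^m$.
\begin{itemize}
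\item[(i)] There are a polynomial $L$ and a point $e_0$ such that the sequence $S^{(k)}$ does not stabilize in any neighbourhood of $e_0$, and $S^{(\infty)}$ is not subanalytic.
\item[(ii)] There are a polynomial $L$ and a point of $S^{(\infty)}$ through which no analytic solution passes.
\item[(iii)] In every non-quasianalytic Denjoy-Carleman class there is an $L$ with a point of $S^{(\infty)}$ through which no solution passes. Thus the criterion holds for all data of class $C^M$ if and only if $C^M$ is quasianalytic.
\item[(iv)] For every Suslin set $B\subset[0,1]$ there are a smooth $L$ and a line $\{e_a\}_{a\in\R}$ such that a smooth solution passes through $e_a$ if and only if $a\in B$. In particular, the initial conditions of smooth solutions need not form a Borel set.
\end{itemize}
\end{theorem}

\begin{proof}
To a system $\sA(q)\dot q=\sbb(q)$ we associate the Lagrangian $L=\langle\lambda,\sA(q)\dot q-\sbb(q)\rangle$ in the variables $(q,\lambda)$. It is affine in the velocities, hence almost regular. Its Euler-Lagrange equations consist of the given system and of further equations which are satisfied by $\lambda\equiv0$. So, at points with $\lambda=\dot\lambda=0$, we only need to study the given system. Below, all initial points have $\dot s=1$ and all the other velocities zero. The initial values of $s$, $u$ and $v$ are zero, and $e_a$ denotes the point with the given value of $a$.

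(i) Take
\[
\dot s=1,\qquad\dot a=0,\qquad(1-s)(as\dot u-u)=s^2 .
\]
With $u=\sum_{j\ge2}u_jt^j$, the conditions of order $k$ are $(aj-1)u_j=1$ for $2\le j<k$. Thus $e_a\in S^{(k)}$ if and only if $a\notin\{1/j\mid2\le j<k\}$. The set $S^{(\infty)}$ meets the line $\{e_a\}$ in infinitely many components accumulating at $e_0$.

(ii) Take $\dot s=1$ and $s^2\dot u=u-s^2$. The only formal solution is $s=t$, $u=\sum_{j\ge2}(j-1)!\,t^j$, and it diverges.

(iii) Take $\dot s=1$ and $\phi(s)=0$, where $\phi$ belongs to the class and has a nonzero flat germ at $0$. The curve $s=t$ solves the system to every order, but no solution exists near $t=0$.

(iv) Let $B$ be the projection on the first factor of a $G_\delta$ set $H\subset[0,1]^2$. Write $H=\bigcap_{j\ge1}\{\psi_j>0\}$, with $\psi_j\ge0$ continuous on $[0,1]^2$. Fix $\chi\in C^\infty_c(\R)$ with $\chi(0)=1$. For $c=(a,w)\in[0,1]^2$ and $|s|\le\frac12$ put
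\[
h_j(c,s)=|s|^{2j+1}\chi\big(\psi_j(c)/s\big),\qquad h_j(c,0)=0,\qquad h=\sum_{j\ge1}h_j .
\]
For $s\ne0$ we have $|\partial_s^ih_j|\le C_i\,j^i|s|^{2j+1-i}$, with $C_i$ independent of $c$ and $j$. Hence $h$ is continuous, $h=O(|s|^3)$, and each tail $\sum_{j\ge J}h_j$ is of class $C^{2J}$ in $s$.

If $\psi_j(c)>0$, then $h_j(c,\cdot)$ vanishes near $0$ and is smooth. So $h(c,\cdot)$ is smooth for $c\in H$. If $c\notin H$, let $j$ be the first index with $\psi_j(c)=0$. Then $h(c,s)-|s|^{2j+1}$ is of class $C^{2j+2}$, so $h(c,\cdot)$ is not smooth at $0$.

The set
\[
Z=\{(s,a,s^2w,h(a,w,s))\mid|s|\le\tfrac12,\ (a,w)\in[0,1]^2\}
\]
is compact, so it is the zero set of a smooth function $\phi$ on $\R^4$. Take the system
\[
\dot s=1,\qquad\dot a=0,\qquad s\dot v=2v,\qquad\phi(s,a,v,u)=0 .
\]
A smooth solution through $e_a$ has $s=t$ and $v=wt^2$ for a constant $w$. The last equation then forces $(a,w)\in[0,1]^2$ and $u=h(a,w,t)$. Such a solution exists exactly when $(a,w)\in H$ for some $w$, that is, when $a\in B$.
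\end{proof}

\begin{example}
The restriction to $E^\circ$ in Theorem \ref{th:GN} cannot be dropped. On $T\R^3$ let $L=q_2(\dot q_1-1)+q_3\dot q_1^3$. Along the hypersurface $\{\dot q_1=0\}$ we have $\omega_L=dq_1\wedge dq_2$ and $dE_L=dq_2$. So $\partial/\partial q_1$ is a solution of the presymplectic equation tangent to this hypersurface, and $P^{(\infty)}\neq\emptyset$. However, the Euler-Lagrange equations include both $\dot q_1=1$ and $\dot q_1^3=0$, so $S^{(1)}=\emptyset$.
\end{example}

\section{Conclusions and future work}

The results above may be summarized as follows.

\begin{itemize}
\item For quasianalytic data, and for generic smooth data in any analytic family, the second order problem is solvable at a point exactly when it is solvable there to every finite order. For quasianalytic data the same criterion holds for presymplectic Lie algebroids and vakonomic systems.

\item For every smooth Lagrangian, the passage from presymplectic solutions to second order solutions works on the set where the Hessian has maximal rank. It can fail elsewhere.

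\item The order cannot be bounded, even locally, and the solutions cannot be required to be analytic. Among Denjoy-Carleman classes, quasianalyticity is necessary. No procedure built from countably many Borel conditions describes the consistent initial conditions of all smooth Lagrangians.
\end{itemize}

Two questions are not answered here. At a singular point, the submanifold given by Theorem \ref{th:main} may be only a curve or a point, and we do not determine the largest dimension that can be achieved. Also, our criterion concerns smooth solutions. It shows that, for quasianalytic data, a point lying on a $C^k$ solution for every $k$ lies on a smooth solution. It does not characterize the initial conditions of solutions of one fixed finite class.

\end{document}
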